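# THE EXACT ORDER OF THE REMAINDER IN THE UNIFORM MARKOV RENEWAL THEOREM

Claude

*Autonomous unpublished manuscript*

Let $\{(X_n,S_n),n\ge0\}$ be a Markov random walk with drift $\mu>0$ that satisfies a minorization condition. We determine the remainder in the Markov renewal theorem up to constants that are uniform over a family of walks, even as $\mu\downarrow0$. The remainder obeys a given rate of at most polynomial decay if and only if an explicit quantity does. This quantity is the sum of two tail terms and one arithmetic term. Neither geometric ergodicity nor a nonlattice condition is assumed. For drift bounded away from zero, it follows that Cramér's condition in the theorem of Fuh (2004) can be replaced by a Diophantine condition that is also necessary. Uniform exponential convergence is characterized as well.

**1. Introduction.** Consider a Markov random walk $\{(X_n,S_n),n\ge0\}$, with $S_n=\xi_1+\cdots+\xi_n$. Given the past, $(X_{n+1},\xi_{n+1})$ has law $P(X_n,\cdot)$, where $P$ is a kernel from a general state space $\mathcal X$ to $\mathcal X\times\mathbf R$. We suppose that $\{X_n\}$ is positive Harris recurrent with invariant probability $\pi$, that $E_\pi|\xi_1|<\infty$, and that $\mu=E_\pi\xi_1>0$. For an initial distribution $\nu$, put

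$$U_\nu(A\times B)=\sum_{n\ge0}P_\nu\{X_n\in A,\ S_n\in B\},\qquad R_\nu(s)=\sup_{A,J}\Big|U_\nu(A\times J)-\frac{|J|}{\mu}\pi(A)\Big|. \tag{1.1}$$

The supremum is over all measurable $A$ and all intervals $J\subset[s,\infty)$ of length $|J|\le1$. The Markov renewal theorem describes when this remainder vanishes in the limit [cf. Kesten (1974), Athreya, McDonald and Ney (1978) and Alsmeyer (1994)].

Theorem 1 of Fuh (2004) gives rates for a family of such walks. It assumes a minorization condition, ergodicity in an operator norm, Cramér's condition and a moment of order $r\ge2$. The remainder is then $o(s^{1-r})$, and it is exponentially small under exponential moments. The proof keeps the drift away from zero; see Lemma 3 there. Other rates for Markov random walks are given by Fuh and Lai (2001), Alsmeyer and Hoefs (2002) and Chan, Heydenreich and Jansen (2026).

For i.i.d. increments, rates under Cramér's condition are due to Stone (1965a, b) and Carlsson (1983, 2021). The lattice case is treated by Grübel (1983). Carlsson (1983) also obtained polynomial rates under a Diophantine condition. Boyer (2015) studied such conditions for smooth test functions and proved some converse statements. Blanchet and Glynn (2007) obtained renewal expansions that are uniform over strongly nonlattice families, and they allow the drift to tend to zero.

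In this paper we replace sufficient conditions by a two-sided estimate. It has three features.

First, it is necessary and sufficient. For example, the rate $o(s^{1-r})$ requires exactly that $t^{1/(r-1)}|1-\hat F(t)|\to\infty$, together with two tail conditions, where $F$ is the law of the sum over a regeneration cycle. There is no logarithmic loss of the kind found in general quantified Tauberian theorems [cf. Batty and Duyckaerts (2008)]. To our knowledge this is new even for a single walk with i.i.d. increments.

Second, it gives the joint dependence on $s$ and $\mu$ as $\mu\downarrow0$.

Third, it assumes no rate of ergodicity, for either the driving chain or its ladder chain.

The proofs combine several classical tools. These are regeneration as in Ney and Nummelin (1987), the Wiener–Hopf factorization, and the Neumann series proof of Wiener's lemma. The logarithm is removed by using subadditivity to count the frequencies at which $|1-\hat F|$ is small, in the spirit of Halász (1977). The converse uses a Riesz product, as in the proof of Sidon's theorem [cf. Zygmund (1959)].

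Section 2 states the results and Section 3 gives examples. The two halves of Theorem 1 are proved in Sections 4 and 5. Section 6 proves Theorem 2 and the corollaries. The Appendix relates our conditions to those of Fuh (2004).

**2. Main results.** We consider a family of walks indexed by $\alpha$ in an arbitrary set. Every object below may depend on $\alpha$, and we suppress the index. The first assumption is the minorization condition K1 of Fuh (2004), with a uniform lower bound on its mass.

A1. There are a measurable $h:\mathcal X\to[0,1]$ and a probability $\Psi$ on $\mathcal X\times\mathbf R$ such that $P(x,\cdot)\ge h(x)\Psi$ for all $x$, and $\inf_\alpha\pi(h)>0$.

We use the splitting construction [cf. Nummelin (1984)]. At time $n\ge0$ a bell rings with probability $h(X_n)$. If it rings, $(X_{n+1},\xi_{n+1})$ is drawn from $\Psi$; otherwise it is drawn from the residual kernel. Let $P_*$ be the law of the walk given a bell at time $0$. Under $P_*$, let $T\ge1$ be the time of the next bell, and let $Z=S_T$ have law $F$ and mean $m$. Put

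$$G(A\times B)=E_*\sum_{n=1}^T\mathbf 1\{X_n\in A,\ S_n\in B\},\qquad G(B)=G(\mathcal X\times B).$$

Then $E_*T=1/\pi(h)$, $G(A\times\mathbf R)=\pi(A)E_*T$ and $m=\mu E_*T$. Define $U_*$ and $R$ as in (1.1), with $P_*$ in place of $P_\nu$ and the sum taken over $n\ge1$.

Under $P_\nu$, let $T_0\ge0$ be the time of the first bell and let $D_\nu$ be the law of $S_{T_0}$. Let $G_\nu$ be the expected occupation measure of the times $0\le n\le T_0$. With $U_F=\sum_{n\ge0}F^{*n}$,

$$U_*(A\times\cdot)=U_F*G(A\times\cdot),\qquad U_\nu(A\times\cdot)=G_\nu(A\times\cdot)+D_\nu*U_*(A\times\cdot). \tag{2.1}$$

Set
$$L=1+1/\mu,\qquad \ell(u)=\min(u,L).$$
The other two assumptions fix the scale of the family.

A2. $\inf_\alpha P_*\{|Z|>\delta\}>0$ for some $\delta>0$.

A3. $\sup_\alpha E_*[\,|Z|\,\ell(|Z|);\,|Z|>u\,]\to0$ as $u\to\infty$.

Both hold automatically for a single walk. If $\inf_\alpha\mu>0$, then A3 is uniform integrability of $Z$. For arbitrary drifts, A3 follows from uniform integrability of $Z^2$.

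With $\hat F(t)=E_*e^{itZ}$, define

$$d(t)=|1-\hat F(t)|,\qquad \rho(u)=\sup\{1/t:\ t\ge1,\ d(t)\le1/u\},$$

where $\sup\emptyset=0$. Thus $\rho(u)$ measures the coarsest lattice structure still visible after $u$ cycles. The quantity that governs the remainder is

$$\Delta(s)=\int_s^\infty\ell(u)^2P_*\{Z>u\}\,du+\int_{(s,\infty)}\ell(u)\,G(du)+\int_s^{s+L}\rho(u\ell(u))\,du. \tag{2.2}$$

DEFINITION 1. A *$K$-rate* is a nonincreasing function $w:[0,\infty)\to(0,\infty)$ such that $w(1)\ge1$ and $w(s)\le Kw(2s)$ for all $s$. It may depend on $\alpha$.

Positive constants $c,C,s_0$ depend only on $K$ and on the bounds in the stated assumptions, never on $\alpha$. We write $a\asymp b$ for $cb\le a\le Cb$.

THEOREM 1. *Assume* A1–A3, *and let $w$ be a $K$-rate.*

(i) *If $\Delta\le w$ on $[1,\infty)$, then $R\le Cw$ on $[1,\infty)$. Moreover, for every $\nu$ and every $s\ge1$,*
$$R_\nu(s)\le Cw(s)+G_\nu([s,\infty))+C\int_{(s/4,\infty)}\ell\,dD_\nu. \tag{2.3}$$

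(ii) *If $R\le w$ on $[1,\infty)$, then $\Delta\le Cw$ on $[1,\infty)$.*

The three corollaries below also assume A1–A3.

COROLLARY 1. *If $\Delta\asymp w$ on $[1,\infty)$ for a $K$-rate $w$, then $R\asymp w$ on $[1,\infty)$.*

COROLLARY 2. *Let $\inf_\alpha\mu>0$ and $r>1$. Then $R(s)=o(s^{1-r})$ uniformly in $\alpha$ if and only if, uniformly in $\alpha$ as $s,t\to\infty$,*
$$P_*\{Z>s\}=o(s^{-r}),\qquad G((s,\infty))=o(s^{1-r}),\qquad t^{1/(r-1)}d(t)\to\infty. \tag{2.4}$$
*The same equivalence holds with $O$ in place of $o$, the last condition becoming $\liminf_{t\to\infty}\inf_\alpha t^{1/(r-1)}d(t)>0$.*

The uniform Cramér condition reads
$$\inf_\alpha\inf_{t\ge1}d(t)>0. \tag{2.5}$$

COROLLARY 3. *Let $r\ge2$ and assume* (2.5). *Suppose that, uniformly in $\alpha$ as $s\to\infty$, $E_*[Z^r;Z>s]\to0$ and $\int_{(s,\infty)}u^{r-1}G(du)\to0$. Then, uniformly in $\alpha$ and with no lower bound on the drift,*
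$$R(s)=\begin{cases}o\big(s^{3-r}(1+\mu s)^{-2}\big),&r\ge3,\\ o\big(\mu^{-2}(s+1/\mu)^{1-r}\big),&2\le r\le3.\end{cases}$$
*If the two moments are merely bounded, the same holds with $O$.*

THEOREM 2. *Assume* A1–A3. *The following are equivalent.*

(i) *There are $C,\lambda>0$ such that $R(s)\le Ce^{-\lambda s}$ for all $\alpha$ and all $s\ge1$.*

(ii) *Condition* (2.5) *holds, and there are $C,\lambda>0$ such that $G((s,\infty))\le Ce^{-\lambda s}$ for all $\alpha$ and all $s\ge1$.*

REMARK 1. Proposition 1 in the Appendix takes the hypotheses of Fuh (2004) in a weighted variation norm, read uniformly in $\alpha$. It shows that they imply (2.5) and bounded $r$th moments for $F$ and $G$, and also for $D_\nu$ and $G_\nu$ when $\nu$ integrates the weight. For drift bounded below, Theorem 1 then gives $R_\nu(s)=o(s^{1-r})$ for each $\alpha$, and $R_\nu(s)=O(s^{1-r})$ uniformly. By Corollary 2, bounded moments alone do not give a uniform $o(s^{1-r})$.

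REMARK 2. Cumulative estimates follow by summation. Suppose that $F$ is nonlattice, that $E_*Z^2<\infty$, that $G$ and $D_\nu$ have first moments, and that $E_\nu T_0<\infty$. Recall the classical limit $U_F((-\infty,s])-s/m\to E_*Z^2/(2m^2)$. By (2.1), $U_\nu(A\times(-\infty,s])-s\pi(A)/\mu$ converges to
$$c_\nu(A)=G_\nu(A\times\mathbf R)+\frac{\pi(A)}{\mu}\Big(\frac{E_*Z^2}{2m}-\int y\,D_\nu(dy)\Big)-\frac1m\int y\,G(A\times dy).$$
Its distance from this limit is at most $\sum_{k\ge0}R_\nu(s+k)$. The constant $c_\nu(A)$ should replace the one in displays (2.6) and (2.7) of Fuh (2004). That constant vanishes when $\pi(A)=0$, although $U_\nu(A\times(-\infty,s])\ge\nu(A)$ for $s\ge0$.

REMARK 3. We retain the minorization condition, so general products of random matrices are not covered; for these see Boyer (2016). We also do not characterize rates strictly between polynomial and exponential.

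**3. Examples.** In the first two examples the increments are i.i.d., so that $h=1$, $T=1$ and $G=F$. All estimates follow from Corollary 1 and hold for $s\ge1$.

3.1. *Heavy tails and small drift.* Let $\xi_1=\xi^0+\mu$ with $0<\mu\le1$. Here $\xi^0$ is centered, has a density and a finite variance, and satisfies $P\{\xi^0>u\}\asymp u^{-r}$ for $u\ge1$. The first term of (2.2) dominates. Uniformly in $\mu$,
$$R(s)\asymp\begin{cases}s^{3-r}(1+\mu s)^{-2},&r>3,\\ \log\big(1+(\mu s)^{-2}\big),&r=3,\\ \mu^{-2}(s+1/\mu)^{1-r},&2<r<3.\end{cases}$$
Thus the exponents in Corollary 3 cannot be improved, and the order $s^{1-r}$ is not uniform as $\mu\downarrow0$.

3.2. *Finitely supported increments.* Let $P\{\xi_1=\pm1\}=(1\pm2\mu)/4$ and $P\{\xi_1=\pm\sqrt2\}=1/4$, with $0<\mu\le1/4$. Cramér's condition fails. Since $\sqrt2$ is badly approximable,
$$d(t)\ge1-\tfrac12\cos t-\tfrac12\cos(\sqrt2\,t)\ge ct^{-2},\qquad t\ge1.$$
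Also $d(2\pi k)\le Ck^{-2}$ when $k$ is the denominator of a convergent of $\sqrt2$. Hence $\rho(u)\asymp u^{-1/2}$ for $u\ge1$, and uniformly in $\mu$,
$$R(s)\asymp\log\big(1+(\mu s)^{-1/2}\big).$$

3.3. *Chains that are not geometrically ergodic.* Suppose that $1\le\xi_n\le2$, that $P_*\{T>n\}\asymp n^{-r}$ for some $r>1$, and that $d(t)\ge ct^{-1/(r-1)}$ for $t\ge1$. Then $T\le Z\le2T$ and $G((s,\infty))\le E_*(T-s/2+1)^+$. Therefore $R(s)\asymp s^{1-r}$.

**4. Proof of Theorem 1(i).** Lemma 1 compares the embedded walk with its ladder heights, uniformly in the drift. Lemma 2 is the sharp renewal estimate for the ladder heights. In Sections 4–6, $P$ and $E$ stand for $P_*$ and $E_*$, and $\|M\|$ is the mass of a measure $M$.

By A1, $1\le ET\le C$. By A3, $E[|Z|\ell(|Z|)]\le C$ and $Z$ is uniformly integrable. Hence $m\le C$ and $m\asymp\mu\asymp1/L$.

Let $W_n=Z_1+\cdots+Z_n$ be the walk with step law $F$. Put $\tau_+=\inf\{n\ge1:W_n>0\}$ and $\tau_-=\inf\{n\ge1:W_n\le0\}$. Let $H=W_{\tau_+}$ have law $F_+$ and mean $m_+$, and put $Q(u)=E(H-u)^+$. Let $F_-$ be the law of $W_{\tau_-}$ on $\{\tau_-<\infty\}$, of mass $1-p$. Write $U_\pm=\sum_{n\ge0}F_\pm^{*n}$ and $d_\pm=|1-\hat F_\pm|$.

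We use the following standard facts [cf. Asmussen (2003), Chapter VIII]:

$$\begin{gathered}d=d_+d_-,\qquad U_F=U_-*U_+,\qquad \|U_-\|=1/p=m_+/m,\\ U_\pm(B)=E\sum_{0\le n<\tau_\mp}\mathbf 1\{W_n\in B\},\qquad P\{H>u\}=\int U_-(dy)\,P\{Z>u-y\}\quad(u\ge0).\end{gathered} \tag{4.1}$$

Moreover, an interval of length $z$ has $U_\pm$-mass at most $U_\pm([-z,z])$.

Write $1-e^{i(a+b)}=(1-e^{ia})+(1-e^{ib})-(1-e^{ia})(1-e^{ib})$, and note that $E|1-e^{itZ}|^2\le2d(t)$. The Cauchy–Schwarz inequality gives

$$\sqrt{d(t+t')}\le\sqrt{d(t)}+\sqrt{d(t')}. \tag{4.2}$$

This holds for any probability law in place of $F$.

LEMMA 1. (a) *We have $m_+\asymp1$, $P\{H>c\}\ge c$ and $U_+([x,x+1])\le C$. Uniformly in $\alpha$, $Q(u)\to0$ and $\sup_{0\le x\le s}|U_+([0,x])-x/m_+|=o(s)$.*

(b) *For $z\ge0$, $U_-([-z,0])\asymp\ell(1+z)$. For $a\ge1$, $\int\min(|y|,a)F_-(dy)\le Ca/\ell(a)$.*

(c) *For all $t$, $d_+\le C\sqrt d$ and $d_-\asymp1/L+\sqrt d$.*

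PROOF. (a) By A2, $E|Z|\ge2c_0$ for some $c_0>0$. Since $m>0$, $EZ^+\ge c_0$. Uniform integrability then gives $P\{H>c\}\ge P\{Z>c\}\ge c$. Hence $m_+\ge c$ and $U_+([x,x+1])\le C$.

We claim that $U_-([-1,0])\le C$. If $m\le c_0$, then $EZ^-\ge c_0/2$. So $F_-((-\infty,-c))\ge P\{Z<-c\}\ge c$, and the claim follows. If $m>c_0$, choose $a\le C$ with $E(Z\wedge a)\ge c_0/2$. Wald's identity for the steps $Z_i\wedge a$ gives $\|U_-\|=E\tau_+\le2a/c_0$.

Thus $U_-([-z,0])\le C\min(1+z,m_+/m)$. By (4.1), for $u\ge1$,
$$Q(u)\le E[Z\,U_-([-Z,0]);Z>u]\le C(1+m_+)E[Z\ell(Z);Z>u].$$
Since $m_+\le u+Q(u)$, A3 gives first $m_+\le C$ and then $Q(u)\to0$ uniformly. Finally, Wald's identity gives $0\le m_+U_+([0,x])-x\le u+Q(u)U_+([0,x])$ for every $u>0$. This proves (a) and the upper bound on $U_-$ in (b).

(b) Let $a\ge1$, and let $\tau$ be the first $n\ge1$ with $W_n\notin(0,a]$. By (4.1), $E\tau\le U_+([0,a])\le Ca$ and
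$$EW_\tau^-\le E[Z^-U_+([0,a\wedge Z^-])]\le Ca/\ell(a),$$
because $a\wedge z\le\ell(z)a/\ell(a)$. Wald's identity yields $aP\{W_\tau>a\}\le mE\tau+EW_\tau^-\le Ca/\ell(a)$. Since $\tau=\tau_-$ unless $W_\tau>a$,
$$p+\int\min(|y|/a,1)\,F_-(dy)\le P\{W_\tau>a\}+EW_\tau^-/a\le C/\ell(a).$$
This is the second assertion. By Markov's inequality, it also shows that, with probability at least $1/2$, the first $\lfloor c\ell(a)\rfloor$ descending ladder points exist and lie in $[-a,0]$. Together with $U_-(\{0\})\ge1$, this gives the lower bound on $U_-$.

(c) For an integrable stopping time $\tau$,
$$Ee^{itW_\tau}-1=(\hat F(t)-1)\,E\sum_{n<\tau}e^{itW_n}.$$
With $\tau$ as in (b), this gives $d_-\le dE\tau+2P\{W_\tau>a\}\le C(ad+1/\ell(a))$.

Next let $\tau$ be the first $n\ge1$ with $W_n\notin(-a,0]$. Then $E\tau\le U_-([-a,0])\le Ca$. Since $EW_\tau\ge0$, we have $aP\{W_\tau\le-a\}\le EW_\tau^+\le m_+$. So $d_+\le C(ad+1/a)$.

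Optimizing over $a\ge1$ gives $d_-\le C(1/L+\sqrt d)$ and $d_+\le C\sqrt d$. Conversely, $d_-\ge p\ge c/L$, and $d=d_+d_-$ forces $d_-\ge c\sqrt d$. □

By (c), $d_+\asymp d/(1/L+\sqrt d)$. The right side increases with $d$, and it is of order $1/s$ at $d=1/(s\ell(s))$. Hence, for $s\ge1$,

$$d(t)\le\frac1{s\ell(s)}\ \Longrightarrow\ d_+(t)\le\frac Cs,\quad d_-(t)\le\frac C{\ell(s)}. \tag{4.3}$$

Likewise, if $\rho_+$ is defined like $\rho$ with $d_+$ in place of $d$, then

$$\rho_+(u)\le\rho(cu\,\ell(cu))\qquad\text{whenever }cu\ge1. \tag{4.4}$$

Let $\sigma_F=U_F-\mathrm{Leb}/m$ and $\sigma_+=U_+-\mathrm{Leb}/m_+$, where Leb is Lebesgue measure on the whole line. Let $R_F(s)$ and $R_+(s)$ be the suprema of $|\sigma_F(J)|$ and $|\sigma_+(J)|$ over intervals $J\subset[s,\infty)$ with $|J|\le1$. The total variation of $\sigma_+$ on any unit interval is at most $C$. By (4.1), $\sigma_F=U_-*\sigma_+$ and $\sigma_+=(\delta_0-F_-)*\sigma_F$.

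For $a>0$, let $U_-^a$ be the restriction of $U_-$ to $[-a,0]$. Let $\Theta^a$ be the defective law of the first descending ladder point below $-a$. Then $U_-=U_-^a+\Theta^a*U_-$, so that

$$\sigma_F=U_-^a*\sigma_++\Theta^a*\sigma_F. \tag{4.5}$$

Finally, fix an even Schwartz function $\chi\ge0$ of integral one. We choose it so that its Fourier transform $\hat\chi$ is nonnegative, is supported in $[-1,1]$, and is positive on $[-1/2,1/2]$. Put $\chi_s(x)=\chi(x/s)/s$.

LEMMA 2. *Let $w_+\le C$ be nonincreasing on $[0,\infty)$. Suppose that $w_+(1)\ge c$, $w_+(u)\le Cw_+(2u)$ and $Q+\rho_+\le w_+$. Then $R_+\le Cw_+$.*

PROOF. Choose an integer $N$ such that $w_+(u)\le C(s/u)^Nw_+(s)$ for $0<u\le s$. In particular, $w_+(u)\ge c(1+u)^{-N}$. Since $R_+\le C$, it suffices to bound $\sigma_+(J)$ for $J\subset[s,s+1]$ and $s\ge s_0$.

*Truncation.* Replace $H$ by $\tilde H=H\wedge2s$. Denote its renewal measure, mean and characteristic function by $\tilde U$, $\tilde m$ and $f$, and put $\tilde d=|1-f|$. Then $\tilde U(J)=U_+(J)$ and $m_+-\tilde m\le w_+(s)$. For large $s$,
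$$|\tilde d-d_+|\le2P\{H>2s\}\le2Q(s)/s\le1/s.$$

Let $Y$ have density $P\{\tilde H>y\}/\tilde m$ on $(0,\infty)$. Then $P\{Y>u\}\le CQ(u)$ and $\tilde d(t)=\tilde m|t|\,|Ee^{itY}|$. Write $\mathcal Eg(x)=Eg(x+Y)$.

Take a Schwartz function $k_0$ with $\hat k_0=1$ on $[-1,1]$. Put $k(x)=2t_0k_0(2t_0x)$ and $v=k-\mathcal Ek$. Since $\|v\|_1\le CE\min(1,t_0Y)$, we can fix $t_0\in(0,1)$, independent of $\alpha$ and $s$, with $\|v\|_1\le1/2$. This implies $|Ee^{itY}|\ge1/2$ for $|t|\le2t_0$, so

$$\tilde d(t)\ge c|t|,\qquad |t|\le2t_0. \tag{4.6}$$

If $|t|\ge t_0$, $\lambda\ge1/s$ and $\tilde d(t)\le4\lambda$, then (4.2) gives $d_+(\lceil1/t_0\rceil t)\le C\lambda$. Since $\rho_+\le w_+$, we obtain

$$|t|\ge t_0,\quad\lambda\ge1/s,\quad\tilde d(t)\le4\lambda\quad\Longrightarrow\quad|t|\ge b_\lambda:=c/w_+(1/\lambda). \tag{4.7}$$

Put $\Omega=b_{1/s}/2$. Then $s\tilde d>1$ on $t_0\le|t|\le\Omega$. We may suppose $\Omega\ge1$, since otherwise $w_+(s)\ge c$.

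*Smoothing.* Let $\bar\chi(x)=\int_{|y|\ge x}\chi$ and $\theta=C\chi*\bar\chi((|\cdot|-1)^+)$. Then $\theta$ is a Schwartz function with spectrum in $[-1,1]$, and $\theta(x)\ge\bar\chi(|x|)$ for a suitable $C$. If $J$ has endpoints $a$ and $b$, the functions
$$\phi_\pm(x)=\mathbf 1_J*\chi_{1/\Omega}(x)\pm\theta(\Omega(x-a))\pm\theta(\Omega(x-b))$$
satisfy $\phi_-\le\mathbf 1_J\le\phi_+$ and $\int\phi_\pm=|J|+O(1/\Omega)$. It therefore suffices to show, for $\phi=\phi_\pm$, that

$$\Big|\int\phi\,d\tilde U-\frac1{\tilde m}\int\phi\,dx\Big|\le Cw_+(s). \tag{4.8}$$

We can write $\phi(x)=(2\pi)^{-1}\int e^{it(x-s)}\psi(t)\,dt$. Here $\psi$ is smooth, is supported in $[-\Omega,\Omega]$, and satisfies $|\psi^{(j)}(t)|\le C_j/(1+|t|)$. Split $\psi=\psi_0+\psi_1$ by a smooth cutoff, with $\psi_0$ supported in $|t|\le2t_0$ and $\psi_1$ in $|t|\ge t_0$. Write correspondingly $\phi=\phi_0+\phi_1$. Note that $\int\phi_0=\int\phi$.

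*Low frequencies.* Put $g=\sum_{n\ge0}\phi_0*v^{*n}$. Since $g*k=g$, we have $\mathcal Eg=g-g*v=\phi_0$. The convolution of $\tilde U$ with the law of $Y$ is Lebesgue measure on $(0,\infty)$ divided by $\tilde m$. Hence
$$\int\phi_0\,d\tilde U=\frac1{\tilde m}\int_0^\infty g\,dx=\frac1{\tilde m}\int\phi\,dx-\frac1{\tilde m}\int_{-\infty}^0g\,dx.$$
Now $|\phi_0(x)|\le C(1+|x-s|)^{-N-2}$ and $\int_{|x|>u}|v|\le C(1+u)^{-N}+CQ(u/2)\le Cw_+(u)$. Consequently
$$\int_{-\infty}^0|g|\le Cs^{-N}+C\sum_{n\ge1}n2^{-n}w_+(s/2n)\le Cw_+(s).$$

*High frequencies.* Since $|1-zf|\ge\tilde d/2$ for $0\le z\le1$, Abel summation gives
$$\int\phi_1\,d\tilde U=\frac1{2\pi}\int e^{-its}\frac{\psi_1(t)}{1-f(t)}\,dt.$$
Put $\gamma_k=s^{1-k}E\tilde H^k$. Then $\gamma_k\le C_k$ for $k\ge1$. For $k\ge N+2$,
$$\gamma_k\le2ks^{1-k}\int_0^{2s}x^{k-2}Q(x/2)\,dx\le C_kw_+(s).$$

Integrate by parts $(N+2)^2$ times. The new integrand is bounded by a finite sum of terms
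$$\frac C{|t|\,\tilde d}\prod_{i=1}^n\frac{\gamma_{k_i}}{s\tilde d},\qquad k_1+\cdots+k_n=(N+2)^2.$$
A derivative falling on $\psi_1$ is counted as a factor with $k_i=1$, which is allowed because $\tilde d\le2$. In each term either $n\ge N+2$ or some $k_i\ge N+2$. As $s\tilde d>1$,

$$\Big|\int\phi_1\,d\tilde U\Big|\le C\int_{t_0\le|t|\le\Omega}\Big[(s\tilde d)^{-N-2}+\frac{w_+(s)}{s\tilde d}\Big]\frac{dt}{|t|\,\tilde d}. \tag{4.9}$$

For $\lambda\ge1/s$, let $B_\lambda=\{t_0\le|t|\le\Omega:\tilde d(t)\le\lambda\}$. If $t,t'\in B_\lambda$, then $\tilde d(t-t')\le4\lambda$ by (4.2). By (4.6) and (4.7), either $|t-t'|\le C\lambda$ or $|t-t'|\ge b_\lambda$. Thus $B_\lambda$ meets each half-open interval of length $b_\lambda$ in measure at most $C\lambda$. It also misses $(-b_\lambda,b_\lambda)$. Therefore
$$\int_{B_\lambda}\frac{dt}{|t|}\le C\lambda\,w_+(1/\lambda)\log(2+\Omega/b_\lambda).$$

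For $\lambda=2^j/s$ with $j\ge1$, the logarithm is at most $Cj$, and $w_+(1/\lambda)\le C\min(1,2^{jN}w_+(s))$. Splitting (4.9) into the sets where $2^{j-1}<s\tilde d\le2^j$, we bound it by
$$C\sum_{j\ge1}j\,w_+(2^{-j}s)\big[2^{-j(N+2)}+2^{-j}w_+(s)\big]\le Cw_+(s).$$
This proves (4.8). □

PROOF OF THEOREM 1(i). By Lemma 1(b), every nonincreasing $g\ge0$ satisfies

$$\int U_-(dy)\,g(-y)\asymp g(0)+\int_0^Lg(z)\,dz. \tag{4.10}$$

Put $q=Q+\rho_+$ and $B(s)=\int U_-(dy)\,q(s-y)$. By (4.1), for $s\ge1$,
$$\int U_-(dy)\,Q(s-y)=\int_s^\infty(U_-*U_-)((s-u,0])\,P\{Z>u\}\,du\le C\Delta(s).$$
By (4.10) and (4.4), for $s\ge s_0$,
$$\int U_-(dy)\,\rho_+(s-y)\le C\int_{s/2}^{s/2+L}\rho_+(u)\,du\le C\Delta(cs).$$
Since $q$ is bounded, (4.10) also gives $B(0)\le CB(s_0)+C$. Hence $B\le Cw$ on $[0,\infty)$.

The function $w_+(s)=\sum_{j\ge0}(4K)^{-j}q(2^{-j}s)$ satisfies the hypotheses of Lemma 2; note that $\rho_+(1/2)=1$. Using Lemma 2 and then (4.10), we get for all $s\ge0$
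$$R_F(s)\le\int U_-(dy)\,R_+(s-y)\le C\sum_{j\ge0}(4K)^{-j}2^jB(2^{-j}s)\le Cw(s).$$

Now let $s\ge1$ and $J\subset[s,\infty)$ with $|J|\le1$. If $x\le s/2$, then $|\sigma_F(J-x)|\le R_F(s/2)$. If $x>s/2$, then (4.5) with $a=x$ gives $|\sigma_F(J-x)|\le C\ell(x)+R_F(s)$. So every finite measure $M$ satisfies

$$|(\sigma_F*M)(J)|\le\|M\|R_F(s/2)+C\int_{(s/2,\infty)}\ell\,dM. \tag{4.11}$$

Apply this to $M=G(A\times\cdot)$ and to $M=D_\nu*G(A\times\cdot)$. In both cases $\|M\|/m=\pi(A)/\mu$. In the second case the last integral is at most $C\int_{(s/4,\infty)}\ell\,d(D_\nu+G)$. In view of (2.1), this proves both assertions. □

**5. Proof of Theorem 1(ii).** Lemma 3 handles the two tail terms in (2.2). Lemma 4 detects one near-period of $F$, and Lemma 5 shows that the effects of different near-periods add up. Throughout, $R\le w$ on $[1,\infty)$.

Sets $A$ in the definition of $R$ may be replaced by functions with values in $[0,1]$. Since $\int h(x)U_*(dx\times\cdot)=U_F-\delta_0$ and $\pi(h)/\mu=1/m$, we have

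$$R_F(s)\le R(s),\qquad s\ge1. \tag{5.1}$$

Also $\Delta(1)\le\Delta(s)+Cs^3$, so it is enough to bound $\Delta(s)$ for $s\ge s_0$.

We shall use the following consequence of integration by parts. If $I$ is a unit interval and $|\sigma(J)|\le r$ for all intervals $J\subset I$, then

$$\Big|\int_Ig\,d\sigma\Big|\le2r\int_I(|g|+|g'|)\,dx. \tag{5.2}$$

LEMMA 3. *Let $M$ be a measure with $\|M\|\le C$. Suppose that $|(\sigma_F*M)(J)|\le w(s)$ for all $s\ge1$ and all intervals $J\subset[s,\infty)$ with $|J|\le1$. Then $\Phi(s):=\int_{(s,\infty)}\ell\,dM\le Cw(s)$ for $s\ge1$.*

PROOF. Fix $\varepsilon>0$, and put $I=[s,2s)$ with $s\ge s_\varepsilon\ge2$. By Lemma 1(a), we can choose $s_\varepsilon$ so that $\sigma_+(I-z)\le\varepsilon s$ for $0\le z<2s$. For $z\ge2s$ we have $\sigma_+(I-z)=-s/m_+$.

For $x>s/2$, apply (4.5) with $a=x$. The points $y$ with $0\le x+y<2s$ carry $U_-$-mass at most $C\ell(s)$. Hence
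$$\sigma_F(I-x)\le-cs\,\ell(x)\mathbf 1\{x>3s\}+C\varepsilon s\,\ell(s)+2sw(s).$$
For $x\le s/2$, (5.1) gives $\sigma_F(I-x)\le2sw(s/2)$. Integrate with respect to $M$, and use $(\sigma_F*M)(I)\ge-2sw(s)$. This gives
$$\Phi(3s)\le Cw(s)+C\varepsilon\,\Phi(s/2),\qquad s\ge s_\varepsilon,$$
with $C$ independent of $\varepsilon$. Also $\Phi(u)\le\Phi(3s_\varepsilon)+Cs_\varepsilon$ for $1\le u\le3s_\varepsilon$.

For $S\ge3s_\varepsilon$, the finite quantity $\Phi^*=\sup_{1\le u\le S}\Phi(u)/w(u)$ therefore satisfies $\Phi^*\le C_\varepsilon+C\varepsilon K^3\Phi^*$. Choose $\varepsilon$ small and let $S\to\infty$. □

LEMMA 4. *For $s\ge1$, $\ell(s)\rho(s\ell(s))\le Cw(s)$.*

PROOF. We may take $s$ large. Let $t\ge1$ and $d(t)\le1/(s\ell(s))$. By (4.3),
$$\Big|\int e^{itx-x/s}\,U_+(dx)\Big|\ge\frac1{d_+(t)+m_+/s}\ge cs.$$
Put $\beta(x)=e^{-x/s}\zeta(x/(\eta s))$. Here $\zeta:\mathbf R\to[0,1]$ is smooth, vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. We have $U_+([0,2\eta s])\le C(1+\eta s)$ and $|\int e^{itx}\beta\,dx|\le\|\beta'\|_1\le C$. So, for a small fixed $\eta$ and large $s$,
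$$cs\le\Big|\int e^{itx}\beta\,d\sigma_+\Big|=\Big|\int e^{itx}\tilde\beta\,d\sigma_F\Big|,$$
where
$$\tilde\beta(x)=(1-\hat F_-(t))\beta(x)+\int e^{ity}\big(\beta(x)-\beta(x+y)\big)F_-(dy).$$

The function $\tilde\beta$ is supported in $[\eta s,\infty)$, and $\|\beta^{(j)}\|_1\le Cs^{1-j}$ for $j\le2$. By (4.3) and Lemma 1(b),
$$\|\tilde\beta\|_1+\|\tilde\beta'\|_1\le Cs\,d_-(t)+C\int\min(|y|,s)F_-(dy)\le Cs/\ell(s).$$
Now (5.2) gives $cs\le Ct\,(s/\ell(s))R_F(\eta s)$. Hence $\ell(s)/t\le Cw(s)$. □

LEMMA 5. *For $s\ge s_0$, $\int_s^{s+L}\rho(u\ell(u))\,du\le Cw(s)$.*

PROOF. Put $e(t)=1-\operatorname{Re}\hat F(t)\le d(t)$. The function $\sqrt{e}$ is subadditive, by Minkowski's inequality. By A2 and A3, there are $c_1,y_0\in(0,1)$ such that

$$\sqrt{e(y)}\ge c_1|y|\quad(|y|\le y_0),\qquad d(y)\le Cy^2\quad(1/L\le y\le1). \tag{5.3}$$

The second bound follows from $d(y)\le my+2y^2E[|Z|\min(|Z|,1/y)]$. Put $\kappa=2/c_1$ and $\Lambda=4\kappa$, and let $s\ge1/y_0$.

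If $\Lambda s\ge L$, the assertion follows from Lemma 4. Otherwise the integral is at most
$$\Lambda s\rho(s^2)+L\rho(L^2)+\int_{\Lambda s}^L\rho(u^2)\,du,$$
and Lemma 4 bounds the first two terms. It remains to bound the third.

*Choice of frequencies.* For $j\ge0$, put
$$u_j=\Big(\min_{1\le t\le2^j}d(t)\Big)^{-1/2}\in(0,\infty],\qquad a_j=2^{-j}(u_j\wedge L)\mathbf 1\{u_j\ge\Lambda s\}.$$
Since $\rho(u^2)\ge2^{-j}$ exactly when $u\le u_j$, we have $\int_{\Lambda s}^L\rho(u^2)\,du\le2\sum_ja_j$. Lemma 4, applied at $u_j\wedge L$, shows that each $a_j$ is at most $Cw(s)$.

Call $j$ *good* if $a_j>0$ and $a_k\le2^{|k-j|/2}a_j$ for all $k$. If $a_k>0$, then any $j$ maximizing $2^{-|k-j|/2}a_j$ is good, and $a_k\le2^{-|k-j|/2}a_j$. Hence $\sum_ka_k\le C\sum_{j\text{ good}}a_j$.

Discard the indices $j\le2$. Discard also the indices with $u_{j+1}\ge L$. If $j_0$ is the least of the latter, their contribution is at most
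$$a_{j_0}+L2^{-j_0}\le a_{j_0}+2L\rho(L^2)\le Cw(s).$$
Split the remaining good indices into residue classes modulo $9$. It suffices to bound $\sum_ia_{j_i}$, where $j_1<\cdots<j_n$ are finitely many of them from one class.

Put $v_i=u_{j_i}\in[\Lambda s,L)$. Goodness gives $u_{j_i-1}<v_i$ and

$$u_{j_i+1}\le3v_i,\qquad v_{i-1}\le u_{j_{i-1}+1}\le v_i/16. \tag{5.4}$$

So there is $t_i\in(2^{j_i-1},2^{j_i}]$ with $d(t_i)=v_i^{-2}$. Moreover $t_1>4$, $t_i\ge256\,t_{i-1}$ and $a_{j_i}\asymp v_i/t_i$.

*Fourier coefficients.* Let $\omega=\pm t_i+\sum_{k<i}\epsilon_kt_k$ with $\epsilon_k\in\{0,\pm1\}$. Then $|\omega|\ge0.99\,t_i$, and $1\le|\omega+y|\le2^{j_i+1}$ for $|y|\le1$. In particular, $\int e^{i\omega x}\chi_s\,dx=0$. Abel summation gives
$$A(\omega):=\int e^{i\omega x}\chi_s(x)\,\sigma_F(dx)=\frac1{2\pi}\int\frac{\hat\chi(sy)}{1-\hat F(\omega+y)}\,dy.$$
Thus $|A(\omega)|\le I(\omega):=\int_{|y|\le1/s}dy/d(\omega+y)$. We claim that

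$$I(t_i)\le Cv_i,\qquad\operatorname{Re}A(t_i)\ge cv_i,\qquad I(\omega\pm t_i)\le2I(\omega), \tag{5.5}$$

where in the last inequality $\omega\ne0$ is formed from $t_1,\dots,t_{i-1}$.

For $|y|\le1/s$, (5.4) gives $\sqrt{d(t_i+y)}\ge1/(3v_i)$. By (4.2) and (5.3), also $\sqrt{d(t_i+y)}\ge c_1|y|-1/v_i$. Hence $d(t_i+y)\ge c(v_i^{-2}+y^2)$, which proves the first claim.

For the second, note that $\operatorname{Re}(1-\hat F)^{-1}=e/d^2\ge0$. The interval $\kappa/v_i\le y\le2\kappa/v_i$ lies in $[1/L,1/(2s)]$. On it, subadditivity and (5.3) give $e(t_i+y)\ge c_1^2y^2/4$ and $d(t_i+y)\le Cy^2$. Integrating over this interval proves the second claim.

For the third, (5.4) gives $\sqrt{d(\omega+y)}\ge16\sqrt{d(t_i)}$. Then (4.2) gives $d(\omega\pm t_i+y)\ge d(\omega+y)/2$.

*The Riesz product.* For $0<\varepsilon\le1$, let
$$\Pi_i(x)=\prod_{k\le i}(1+\varepsilon\sin t_kx)=1+\sum_{\omega\ne0}c^{(i)}_\omega e^{i\omega x},\qquad\Sigma_i=\sum_{\omega\ne0}|c_\omega^{(i)}|\,I(\omega).$$
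By (5.5), $\Sigma_i\le3\Sigma_{i-1}+C\varepsilon v_i$. Hence $\Sigma_i\le C\varepsilon v_i$, by (5.4).

Let $\Xi$ be the primitive of $1-\Pi_n$ with no constant term, and put $g=\chi_s\Xi$. The frequencies $\pm t_i$ contribute $\varepsilon\cos(t_ix)/t_i$ to $\Xi$. Grouping the other frequencies by their largest index, we obtain
$$\int g\,d\sigma_F\ge\varepsilon\sum_i\frac{\operatorname{Re}A(t_i)}{t_i}-C\varepsilon\sum_i\frac{\Sigma_{i-1}}{t_i}\ge(c\varepsilon-C\varepsilon^2)\sum_i\frac{v_i}{t_i}.$$
Fix $\varepsilon$ so that $c\varepsilon-C\varepsilon^2>0$.

On the other hand, $\|\Xi\|_\infty\le C\sum_i2^i/t_i\le C/t_1$. Since $\Pi_n\ge0$ and $\int\chi_s\Pi_n=1$, we also have $\|g\|_1+\|g'\|_1\le C$. On each interval $[k,k+1)$, $k\in\mathbf Z$, apply (4.5) with $a=s+|k|$. The first measure in (4.5) has total variation at most $C(s+|k|)$ there. The second gives each subinterval a mass of modulus at most $R_F(s)$. By (5.2),
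$$\Big|\int g\,d\sigma_F\Big|\le C\sum_k(s+|k|)\sup_{[k,k+1]}|g|+CR_F(s)\le Cs/t_1+Cw(s).$$
Finally, $s/t_1\le v_1/t_1\le2a_{j_1}\le Cw(s)$. Thus $\sum_iv_i/t_i\le Cw(s)$. □

PROOF OF THEOREM 1(ii). Lemma 5 bounds the third term of (2.2). Lemma 3 with $M=G$ bounds the second.

For the first, take $M(dx)=P\{H>x\}\,dx$ on $(0,\infty)$. Then $U_+*M$ is Lebesgue measure on $(0,\infty)$, so $\sigma_F*M$ vanishes on $(0,\infty)$. Lemma 3 gives
$$\int_s^\infty\ell(x)P\{H>x\}\,dx\le Cw(s).$$
By (4.1) and Lemma 1(b), $P\{H>x\}\ge c\,\ell(x)P\{Z>2x\}$. Hence the first term of $\Delta(2s)$ is at most $Cw(s)\le CKw(2s)$. □

**6. Proofs of Theorem 2 and the corollaries.**

PROOF OF THEOREM 2. Put $f(z)=Ee^{zH}$.

Assume (ii). Since $F\le G$, (4.1) shows that $H$ has a uniformly bounded exponential moment. Since $d_+\ge d/2$, (2.5) and (4.2) bound $d_+$ below outside any fixed neighborhood of zero. Hence $|1-f(z)|\ge c\min(|z|,1)$ on a fixed strip $|\operatorname{Re}z|\le\lambda_1$.

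We follow the contour argument of Stone (1965b). Given $J\subset[s,s+1]$ and $\delta\in(0,1)$, choose $C^2$ functions $\phi_-\le\mathbf 1_J\le\phi_+$ supported in $[s-1,s+2]$, with $\int(\phi_+-\phi_-)\le4\delta$ and $\|\phi_\pm''\|_1\le C/\delta$. For $\phi=\phi_\pm$, Laplace inversion gives
$$\int\phi\,dU_+=\frac1{2\pi i}\int_{\operatorname{Re}z=-\lambda_1}\frac{\int e^{-zx}\phi(x)\,dx}{1-f(z)}\,dz.$$
Moving the contour to $\operatorname{Re}z=\lambda_1$ turns this into $\int\phi\,dx/m_++O(e^{-\lambda_1s}/\delta)$. With $\delta=e^{-\lambda_1s/2}$ we get $R_+(s)\le Ce^{-\lambda_1s/2}$. By (4.10) the same bound holds for $R_F$, and (4.11) gives (i).

Assume (i). By (5.1), $R_+\le2R_F\le2R$ on $[1,\infty)$. By (5.2), the function
$$g(z)=\sum_{k\ge0}\int_{[k,k+1)}e^{zx}\sigma_+(dx)$$
is analytic for $\operatorname{Re}z<\lambda$ and uniformly bounded near zero. For $\operatorname{Re}z<0$,

$$(1-f(z))\Big(g(z)-\frac1{m_+z}\Big)=1. \tag{6.1}$$

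Thus $f$ extends analytically to a fixed disc $|z|<2\varepsilon<\min(\lambda,1)$. On this disc $|f|\le2$ and $|1-f(z)|\ge c|z|$. By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence. Hence $Ee^{\varepsilon H}\le2$, and (6.1) persists for $\operatorname{Re}z<\varepsilon$, $z\ne0$. In particular, $1-f$ has no zero there.

On $|z|=\varepsilon/2$, the Cauchy–Schwarz inequality gives $|f(z+it)-f(z)|\le2\sqrt{d_+(t)}$. If $d_+(t)$ were small enough for some $t\ge1$, Rouché's theorem would produce a zero of $1-f$ within $\varepsilon/2$ of $it$. So $d_+(t)\ge c$ for $t\ge1$, and Lemma 1(c) gives (2.5).

Finally, put $\sigma=\sigma_+*G=(\delta_0-F_-)*(\sigma_F*G)$. On unit intervals, $|\sigma(J)|\le C$ always, and $|\sigma(J)|\le2R(s)$ if $J\subset[s,\infty)$ with $s\ge1$. Since $G=(\delta_0-F_+)*\sigma$, for $s\ge2$ we have
$$G([s,s+1))\le4R(s/2)+CP\{H>s/2\}.$$
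This proves (ii). □

PROOF OF COROLLARY 1. Theorem 1(i) gives $R\le Cw$. Put $R'(s)=R(s\vee1)+\mathbf 1\{s\le1\}$ and
$$w'(s)=\sup_{j\ge0}(2K)^{-j}R'(2^{-j}s).$$
This is a $2K$-rate dominating $R$, so Theorem 1(ii) gives $w\le Cw'$ on $[1,\infty)$. The $j$th term in the supremum is at most $C2^{-j}w(s)$. Hence, for a fixed $j_0$, $w(s)\le CR'(2^{-j_0}s)$. Replacing $s$ by $2^{j_0+1}s$ gives $w(s)\le CR(s)$. □

PROOF OF COROLLARY 2. Here $L$, $R$ and $\Delta$ are uniformly bounded. Let $g$ be bounded and nonincreasing, with $g(1)\ge1$. Then $\sup_{j\ge0}2^{-jr}g(2^{-j}s)$ is a $2^r$-rate dominating $g$. It is $o(s^{1-r})$, or $O(s^{1-r})$, whenever $g$ is.

By Theorem 1, therefore, $R$ has the stated uniform order if and only if $\Delta$ does. The first two terms of (2.2) give the first two conditions in (2.4). The third term gives the condition $\rho(u)=o(u^{1-r})$.

This implies the last condition in (2.4), because $1/t\le\rho(1/d(t))$ for $t\ge1$. Conversely, assume that condition. By (4.2), $d$ is bounded below on each interval $[1,t_1]$. So $t\ge1$ and $d(t)\le1/u$ force $t/u^{r-1}\to\infty$ uniformly as $u\to\infty$. The $O$ version is proved in the same way. □

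PROOF OF COROLLARY 3. For $s\ge1$, put $\omega(s)=\sup_{u\ge s}\ell(u)^2u^{1-r}$. Extended as a constant to $[0,1]$, this is a $2^{r-1}$-rate, and it is comparable to the displayed expressions. By (2.5), the third term of (2.2) is bounded and vanishes for $s\ge s_0$. The first two terms are at most
$$\omega(s)\Big(E[Z^r;Z>s]+\int_{(s,\infty)}u^{r-1}G(du)\Big).$$
Hence $\Delta\le\varepsilon\omega$, where $\varepsilon$ is bounded, independent of $\alpha$, and tends to zero. As in the preceding proof, $\varepsilon$ may be enlarged to a $2$-rate tending to zero. Apply Theorem 1(i) with $w=\varepsilon\omega$. For the $O$ version, take $\varepsilon$ constant. □

## APPENDIX

**Conditions on the transition kernel.** Put $Y_n=|\xi_1|+\cdots+|\xi_n|$.

PROPOSITION 1. *Assume* A1.

(a) *Let $r\ge2$. Suppose there are weights $V\ge1$, and constants $C$ and $\gamma<1$ independent of $\alpha$, such that $\pi(V)\le C$ and*
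$$\sup_{|g|\le V}|P^ng(x)-\pi(g)|\le C\gamma^nV(x),\qquad E_x[|\xi_1|^rV(X_1)]\le CV(x).$$
*Then $E_*T^2+E_*[TY_T^r]\le C$ and $E_\nu[(1+T_0)Y_{T_0}^r]\le C\nu(V)$. In particular,* A3 *holds if $r>2$ or $\inf_\alpha\mu>0$.*

(b) *For all $k\ge1$ and all $t$,*
$$1-E_\pi\big|E(e^{itS_k}\mid X_0,X_k)\big|\le\big(k+(E_*T^2)^{1/2}\big)\sqrt{2d(t)}.$$
*Hence, if $E_*T^2\le C$ and the left side is at least $c$ for some fixed $k$ and all $t\ge t_1$, uniformly in $\alpha$, then* (2.5) *and* A2 *hold.*

PROOF. (a) Let $\bar Pg(x)=E_x[g(X_1);T_0\ge1]$. Then
$$\bar P^n1\le1-P^{n-1}h\le1-c+C\gamma^{n-1}V,\qquad\bar P^nV\le C+C\gamma^nV.$$
As in Hairer and Mattingly (2011), choosing first $\varepsilon$ small and then $n$ large gives $\bar P^n(1+\varepsilon V)\le(1-c/2)(1+\varepsilon V)$. Thus $\bar P^nV\le C\gamma_1^nV$ for all $n$, with $\gamma_1<1$. By the Markov property,
$$E_\nu[|\xi_k|^r;T_0\ge n]\le C\gamma_1^n\nu(V),\qquad1\le k\le n.$$

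Since $\pi(h)\Psi$ is dominated by the $P_\pi$-law of $(X_1,\xi_1)$, the same argument gives $P_*\{T\ge n\}+E_*[|\xi_k|^r;T\ge n]\le C\gamma_1^n$. Now use $Y_n^r\le n^{r-1}\sum_{k\le n}|\xi_k|^r$ and sum over $n$.

(b) Put $\varphi(x)=E_xe^{itS_{T_0}}$. Under $P_*$, on $\{T\ge n\}$, the conditional expectation of $e^{itZ}$ given the path up to time $n$ and the earlier bells is $e^{itS_n}\varphi(X_n)$. So $1-|\varphi(X_n)|$ is at most the conditional expectation of $|1-e^{itZ}|$. Summing over $1\le n\le T$ gives
$$1-\pi(|\varphi|)\le E_*[T|1-e^{itZ}|]\le(2d(t)E_*T^2)^{1/2}.$$

Let $T'$ be the time of the first bell at or after time $k$. Then $S_{T'}-S_{T_0}$ is the sum of at most $k$ initial cycle sums. Hence $E_\pi|e^{itS_{T'}}-e^{itS_{T_0}}|\le k\sqrt{2d(t)}$. Since $E(e^{itS_{T'}}\mid X_0)=E(e^{itS_k}\varphi(X_k)\mid X_0)$, it follows that
$$\pi(|\varphi|)\le E_\pi\big|E(e^{itS_k}\mid X_0,X_k)\big|+k\sqrt{2d(t)}.$$
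Adding the two estimates proves the inequality. A lower bound on $d$ over $[t_1,\infty)$ extends to $[1,\infty)$ by (4.2). Finally, $d(1)\ge c$ implies A2. □
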